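\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\hU}{\widehat U}
\newcommand{\hN}{\widehat N}
\newcommand{\hX}{\widehat X}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[The topological decomposition by passage times]
{Arnold--Liouville with singularities:
the topological decomposition by passage times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Nguyen Tien Zung, a topologically stable nondegenerate
singularity of an integrable Hamiltonian system is homeomorphic, with its
Lagrangian foliation, to a direct product of simplest singularities divided
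by a free component-wise action of a finite group. We prove this for every
rank and Williamson type, assuming only the local normal form. The covering
map is given by one formula, which interpolates the times that the flows
need to pass the critical sets. The original statement adds that the group
acts trivially on the elliptic components. We show that this clause is false
in general, and determine exactly when it holds.
\end{abstract}

\keywords{Integrable Hamiltonian system, nondegenerate singularity,
almost direct product, passage time.}
\subjclass[2020]{37J35, 37J39, 70H06}

\maketitle

\section{Introduction}

The Arnold--Liouville theorem is proved by taking a section of the moment
map and letting it flow. Its counterpart for singular level sets is the
decomposition theorem of Nguyen Tien Zung \cite[Theorem 7.3]{Z}. Under a
condition called topological stability, a neighborhood of a nondegenerate
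singular leaf is a finite quotient of a product of regular, elliptic,
hyperbolic and focus-focus pieces. Can this theorem, too, be proved by
letting sections flow?

The proof in \cite{Z} goes another way. It constructs a torus action, passes
to a covering on which a subtorus acts freely, and uses partial action-angle
coordinates to reduce to rank zero. It then moves orbits along a spine of
the leaf to obtain commuting subgroups of the fundamental group, shows that
their product is normal and of finite index, and takes a second covering.
The homeomorphism of that covering with a product is left to the reader. We
know of no other proof of the general case. For two degrees of freedom see
\cite{BF}. Oshemkov \cite{O} classified the hyperbolic singularities of rank
zero, Izosimov \cite{I} those without hyperbolic components, and Kozlov and
Oshemkov \cite{KzO}, starting from Zung's theorem, those of saddle-focus
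type. Bolsinov and Izosimov \cite{BI} showed that the decomposition cannot
always be made smooth.

In this paper we give a direct proof. We mark a section through each open
orbit of the singular leaf. On a nearby regular torus the marked points form
a grid, whose edges are long and almost parallel to the coordinate axes.
Moving along the edges gives commuting permutations of the marked sections.
After solving a system of linear equations in rational numbers, we can make
these permutations generate a finite group. They then tell us how to glue
the factors of the product, and multilinear interpolation in the cells of
the grid, formula \eqref{eq:Psi}, is the covering map. All ranks and types
are treated at once. We need no computation of fundamental groups, no
reduction, no action-angle coordinates and no classification of the simplest
singularities.

Two points in the statement of \cite{Z} need care. Firstly, it asserts that
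the group acts trivially on the elliptic components; this is repeated in
\cite{RWZ}, but not in \cite{KzO,KO}. That clause cannot be proved, because
it is false (Example \ref{ex:klein}). We prove that the group acts on these
components by rotations, and that the rotations can be removed exactly when
certain line bundles over the leaf are trivial. Secondly, we understand
topological stability as it is described and used in \cite{Z}, with the
singular values arranged as for the linearized system. Example \ref{ex:flat}
shows that this description cannot be left out.

Several ingredients have a history. Continuing periods to obtain a torus
action is taken from \cite{Z}. Our permutations play the role of the moving
of orbits in \cite{Z} and of Oshemkov's $f_n$-graphs \cite{O}, which are the
closest relatives of this proof. Splitting a passage time into a logarithm
and a regular part is the method of Dufour, Molino and Toulet \cite{DMT} and
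of V\~u Ng\d{o}c \cite{VN}. The orthants in Lemma \ref{lem:box} are a simple
case of the fans of Zung and Minh \cite{ZM}. Unwinding a rotation along a
collar is used in \cite{KzO}, and the passage to rational solutions recalls
Tischler's argument \cite{T}.

{\bf About the notations}. $F:M^{2n}\to\R^n$ is the moment map of a smooth
integrable system. Leaves are connected components of its level sets, and
$N\subset F^{-1}(0)$ is a compact leaf whose singular points are all
nondegenerate. $U$ is a small connected saturated neighborhood of $N$, which
we shrink finitely many times. An element $t\in\R^n$, acting by
$z\mapsto t\cdot z$, is called a {\sc time}. A function is {\sc invariant}
if it is constant along orbits. A {\sc plaque} of a coordinate domain is a
connected component of its intersection with an orbit.

{\bf Organization of the paper}. Section \ref{s:local} compares the local
normal forms along $N$. Section \ref{s:torus} constructs the torus action,
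and Section \ref{s:pass} the marked sections and their permutations. The
main theorem is stated and proved in Section \ref{s:dec}. Section \ref{s:ex}
contains the two examples.

\section{Local structure and topological stability}\label{s:local}

A {\sc linear system} is a product of components $q_i:E_i\to K_i$ of four
kinds:
\[
\begin{array}{llll}
\text{regular:} & E_i=\R^2, & K_i=\R, & q_i=x_i;\\
\text{elliptic:} & E_i=\C, & K_i=\R, & q_i=|z_i|^2/2;\\
\text{hyperbolic:} & E_i=\R^2, & K_i=\R, & q_i=x_iy_i;\\
\text{focus-focus:} & E_i=\C^2, & K_i=\C, & q_i=x_iy_i.
\end{array}
\]
In the last case the symplectic form is $\re(dx_i\wedge dy_i)$. Values and
times both lie in $\R^n=\prod K_i$, the time $t$ being generated by
$\re\sum t_iq_i$. Let $e_i$ be the vector $1\in K_i$. Hyperbolic and
focus-focus components are called {\sc saddle} components, and the action on
them is $(x_i,y_i)\mapsto(e^{t_i}x_i,e^{-t_i}y_i)$. A {\sc wall} is a
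subspace $\{q_i=0\}\subset\R^n$ with $i$ not regular. We quote one result.

\begin{thm}[Vey--Eliasson]\label{thm:VE}
A nondegenerate point has a neighborhood which is symplectomorphic to a
neighborhood of $0$ in the linear system of the same rank and Williamson
type, in such a way that $F$ Poisson-commutes with all components of $q$.
\end{thm}

See \cite{V} for analytic systems and \cite{E,MZ} for smooth ones; the
literature on the smooth case is discussed in \cite[\S1.2]{KO}. This theorem
is also the starting point of \cite{Z}.

We call such a neighborhood, taken to be a small polydisk, a {\sc chart}. A
{\sc sector} of it is obtained by requiring, for each saddle component, that
a chosen one of $x_i,y_i$ be nonzero, with a chosen sign in the hyperbolic
case. In a sector the level sets of $q$ are plaques, so $F=\varphi(q)$. The
map $\varphi$ is smooth (in the elliptic variables, by Whitney's theorem on
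even functions), and $D\varphi(0)$ is invertible by nondegeneracy. The maps
of two sectors agree on their overlap. Hence $D\varphi(q)$ is a continuous
invariant matrix on the chart, and the actions of $F$ and $q$ differ by the
corresponding change of time.

\begin{define}\label{def:stable}
The singularity at $N$ is {\sc topologically stable} if, in suitable
coordinates $c=(c_i)$ near $0\in\R^n$, the singular value set of $F|_U$ is
that of the linear system at a point of maximal corank $k$ in $N$. The type
$(k_e,k_h,k_f)$ of this point is called the {\sc type} of $N$.
\end{define}

This is \cite[Definition 6.3]{Z}, together with the description of the local
singular value set which follows it there and is used in the proof of
\cite[Theorem 7.3]{Z}. From now on we assume stability and write $F=(F_i)$
in the coordinates $c$. We use only that the singular values lie on the
walls $\{c_i=0\}$. Put $m=k_h+k_f$.

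\begin{prop}\label{prop:type}
a) Every orbit in $N$ has a compact orbit in its closure, and all compact
orbits have the type of $N$.\\
b) The components of a chart centered on a compact orbit can be numbered so
that $\varphi$ maps each wall $\{q_i=0\}$ into $\{c_i=0\}$.\\
c) An orbit which is open in $N$ is the product of a torus and of $\R^m$,
where $\R^m$ acts by the real saddle times of any such chart that meets the
orbit.
\end{prop}

{\it Proof}. Near any of its points $p$, the leaf $N$ is a finite union of
plaques, among which the one through $p$ has strictly the least dimension.
So $N$ has finitely many orbits, the open ones are dense, and an orbit of
least dimension in the closure of a given orbit is compact.

Let $p$ lie on a compact orbit and have type $(e,h,f)$. Let $a$ be an open
orbit with $p\in\bar a$, and let $S_a\subset S_p$ be the isotropy groups.
The identity component $\mathfrak s$ of $S_p$ consists of the chart times
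with zero regular components. Choose $z\in a$ and $\xi\in\mathfrak s$ with
$(s\xi)\cdot z\to p$ as $s\to+\infty$. The points of open orbits that tend
to $p$ under $\xi$ form finitely many $\mathfrak s$-orbits, which $S_p$
permutes. Thus $\mathfrak s+S_a$ has finite index in $S_p$, and so is
cocompact in $\R^n$. Sliding $z$ towards $p$, we can compute
$\mathfrak s\cap S_a$ in the chart. It is generated by the elliptic times
and the full turns $2\pi\sqrt{-1}\,e_i$ of the focus-focus components.
Therefore $a$ is the product of a torus and of the group $\R^{h+f}$ of real
saddle times, and the identity component of $S_a$ is the space of elliptic
times.

The saturations of the charts at compact orbits cover the connected set $N$,
and two of them that meet in $N$ share an open orbit. Hence neither $h+f$
nor the space of elliptic times depends on $p$. In particular $e=k_e$ and
$h+f=m$.

The map $\varphi$ takes walls to singular values, so $D\varphi(0)$ takes
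each wall into a wall. Counting hyperplanes gives $h\le k_h$, and the
maximality of $k$ gives $f\le k_f$. Both are therefore equalities, which
proves a) and c). The hyperplanes now correspond bijectively, and so do the
walls of codimension 2, which lie in none of them. The same walls
$\{c_i=0\}$ are elliptic for every $p$, and we number everything
accordingly. For $j\ne i$ the function $\varphi_j$ is a submersion on
$\{q_i=0\}$, so its zero set is nowhere dense there. Hence $\varphi_i$
vanishes on this wall. $\blacksquare$

\smallskip
Fix one chart for each compact orbit. Their saturations cover $U$. Let $I$
be the set of saddle indices. By b), for $i$ not regular,
\begin{equation}\label{eq:O}
\text{a unit time in $K_i$ for the chart is a time in $K_i+O(|c_i|)$ for $F$.}
\end{equation}
For $i\in I$ let $C_i=\{dF_i=0\}$, and let $C=\bigcup C_i$. In the charts
$C_i=\{x_i=y_i=0\}$. The times in $K_i$ fix $C_i$ pointwise.

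We make some normalizations. An elliptic $F_i$ has constant sign, and we
take $F_i\ge0$. For a focus-focus $i$ the full turn generates $K_i\cap S_a$,
so up to sign it is the same time for all charts. By a linear change of
$c_i$ we make this time $2\pi\sqrt{-1}\,e_i$. The substitutions
$(x_i,y_i)\mapsto(y_i,-x_i)$ and $(x_i,y_i)\mapsto(\bar x_i,\bar y_i)$ then
make each real matrix $\partial\varphi_i/\partial q_i(0)$, $i\in I$,
triangular with positive diagonal. Such a matrix has no negative eigenvalue.
So, the charts being small,
\begin{equation}\label{eq:log}
\text{the principal value $\log(F_i/q_i)$ is continuous and bounded where
$q_i\ne0$.}
\end{equation}
Finally, multiplying the symplectic form and $F$ by one large constant, we
may assume that the charts include the range $|x_i|,|y_i|<2$, $i\in I$.

\section{Torus action}\label{s:torus}

For elliptic $j$, the sets $Z_j=\{F_j=0\}$ are transverse invariant
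submanifolds of codimension 2 containing $N$. Let $\hU$ be obtained from $U$
by passing to polar coordinates along all of them (the real oriented
blow-up), and let $\hN$ be the preimage of $N$. The action lifts to $\hU$,
where an elliptic component looks like half of a regular one. We take the
image of $F$ to be $B=\prod B_i$, where $B_i$ is a small ball in $K_i$, or
$[0,\delta)$ if $i$ is elliptic. By an {\sc open orbit} we now mean one of
$\hN$. It is the product of $\R^m$ and a torus of dimension $n-m$.

A {\sc section} is a continuous map $\sigma:B\to\hU$ with
$F\circ\sigma={\rm id}$ and $\sigma(0)\notin C$. The charts show that
$(t,c)\mapsto t\cdot\sigma(c)$ is a local homeomorphism near $c=0$.
Consequently,
\begin{equation}\label{eq:sec}
\begin{gathered}
\text{if $\sigma'(0)=t_0\cdot\sigma(0)$, then $\sigma'=t\cdot\sigma$ for a
unique germ}\\
\text{of a continuous function $t:B\to\R^n$ with $t(0)=t_0$.}
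\end{gathered}
\end{equation}

\begin{prop}\label{prop:torus}
All open orbits have the same isotropy lattice $\Lambda$. Each
$\lambda\in\Lambda$ extends to a continuous invariant function
$\lambda:\hU\to\R^n$ with $\lambda(z)\cdot z=z$.
\end{prop}

{\it Proof}. Choose a section $\sigma_a$ through each open orbit $a$. By
\eqref{eq:sec} and the charts, the orbits through these sections fill
$\hU\setminus C$. If $\lambda$ fixes $a$, then \eqref{eq:sec} extends it to
a function $\lambda_a(c)$ fixing $\sigma_a(c)$. If $a$ and $a'$ come from
overlapping sectors of a chart, then $\sigma_a(c)$ and $\sigma_{a'}(c)$ lie
on one orbit for some arbitrarily small $c$, so $\lambda$ fixes $a'$. By
connectedness it fixes all open orbits.

Whenever $\sigma_a(c)$ and $\sigma_{a'}(c)$ lie on one orbit,
$\lambda_a(c)-\lambda_{a'}(c)$ is a small period of $\sigma_a(c)$, hence
zero. So we get a continuous invariant function on $\hU\setminus C$. At a
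point of $C$ its set of limit values is finite, because there are finitely
many $\lambda_a$. This set is also connected, because $C$ has codimension at
least 2. So the function extends continuously. $\blacksquare$

\smallskip
The full turns of the elliptic and focus-focus components form a basis of
$\Lambda\cap\mathfrak s$. Complete it to a basis of $\Lambda$, and assign
the $n-k$ new vectors to the regular components. Their extensions define a
continuous action of a torus $T$, with one circle for each non-hyperbolic
component. By \eqref{eq:sec}, the elliptic and focus-focus circles are the
rotations in every chart.

We now change the time so that the periods become constant. For $i\in I$ we
keep the flow $e_i$. The remaining coordinate vectors, namely $e_i$ for
$i\notin I$ and $\sqrt{-1}\,e_i$ for focus-focus $i$, will generate the
corresponding circles with period $2\pi$. Thus
$\R^n=\R^m\oplus\mathfrak t$, and we speak of the {\sc open part} and the
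{\sc angular part} of a time. The new action has the same orbits as the old
one, and $\R^m\times T$ acts simply transitively on each open orbit.
Statement \eqref{eq:sec} persists. So does \eqref{eq:O}, as one sees by
applying it to the full turns.

\section{Marked sections and passage times}\label{s:pass}

Let $Q=\prod Q_i$, where $Q_i=B_i\times S^1$ for $i\notin I$, and
\[
Q_i=\{(x_i,y_i)\in K_i^2:\ |x_i|\le1,\ |y_i|\le1,\ x_iy_i\in B_i\}
\qquad\text{for } i\in I .
\]
It carries the obvious map $q:Q\to B$ and the local linear action. A
{\sc corner} is a section $v$ of $q$ whose $i$-th entry is $(c_i,0)$ for
$i\notin I$, and for $i\in I$ is one of
\begin{equation}\label{eq:corners}
(c_i,1),\quad(-c_i,-1),\quad(1,c_i),\quad(-1,-c_i).
\end{equation}
The first two are {\sc incoming} and the last two {\sc outgoing}. The second
and fourth are allowed only for hyperbolic $i$. The {\sc base corner} has
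the first entry for all $i\in I$.

Put $\ell_i=-\log|c_i|$. Suppose that $c_i\ne0$ and that $v$ is incoming in
direction $i$. The time $\ell_ie_i$ takes $v(c)$ to a corner $v'(c)$ which
is outgoing in that direction, up to the rotation by $\arg c_i$ in the
focus-focus case. We then write $v\to v'$.

\begin{define}
A {\sc box} is a $T$-equivariant local homeomorphism $\psi$ from a
neighborhood of $Q$ to $\hU$ such that $F\circ\psi=q$ and, for $i\in I$ and
small real $s$,
\[
\psi\big((se_i)\cdot z\big)=\big(s\,\xi_i(z)\big)\cdot\psi(z).
\]
Here $\xi_i$ is a continuous invariant function whose components satisfy
$\re\xi_i^i>0$ and $\xi_i^j=O(|c_i|)$ for $j\neq i$. The sections
$\psi_v=\psi\circ v$ are the corners of the box.
\end{define}

\begin{lem}\label{lem:box}
Every section is the base corner of a box.
\end{lem}

{\it Proof}. In a chart put $\mu_i=\log(F_i/q_i)/\log|q_i|$ for $i\in I$,
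and $\mu_i=0$ where $q_i=0$. By \eqref{eq:log} this is a continuous
invariant function near $q=0$. Set
\[
x_i'=x_i|x_i|^{\mu_i},\qquad y_i'=y_i|y_i|^{\mu_i},
\qquad\text{so that}\quad x_i'y_i'=F_i .
\]
For $i\notin I$ replace $q_i$ by $F_i$ and keep the conjugate angle. These
are topological coordinates. Indeed, the signs and vanishing of $x_i',y_i'$
determine a closed sector. In it $F$ determines $q$, hence $\mu_i$, and
$x\mapsto x|x|^{\mu}$ is invertible for small $\mu$. The chart time
$t\in K_i$ acts on $(x_i',y_i')$ as the linear time $t+\mu_i\re t$. Together
with \eqref{eq:O} and our normalizations, this gives the required $\xi_i$.
Take the inverse of these coordinates on the slice where the regular angles
vanish, and extend it by the regular circles of $T$, which are transverse to
the slice. This is a box.

Finitely many translates of such boxes cover $\hN$. Let $a$ be an open
orbit, so that $a/T=\R^m$. A box covers in $a/T$ one translated orthant for
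each of its corners through $a$. That orthant extends to $+\infty$ in the
incoming directions of the corner and to $-\infty$ in the outgoing ones.
These finitely many orthants cover the ray $(s,\dots,s)$, $s>0$. So some
corner through $a$ is incoming in all directions. After substitutions
$(x_i,y_i)\mapsto(-x_i,-y_i)$ it is the base corner. By \eqref{eq:sec}, a
translation by a continuous function of $F$ moves it to any given section
through $a$. $\blacksquare$

\smallskip
Let $i$ be hyperbolic. Two sections are {\sc $i$-opposite} if, for every $c$
with $c_i=0$, their values lie on different trajectories of $e_i$ with the
same forward limit. Two corners of a box which differ only in the sign of an
incoming $i$-th entry are $i$-opposite. So by Lemma \ref{lem:box} every
section has an $i$-opposite, and over $c_i=0$ it is unique up to a time in
$K_i$. The relation is symmetric and is preserved by the action. A box also
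shows that taking $i$-opposites and $j$-opposites commute over $c_i=c_j=0$,
up to times in $K_i+K_j$.

\begin{lem}\label{lem:mark}
There is a set $\Omega$ of sections, consisting of one $T$-orbit of sections
through each open orbit, such that for each hyperbolic $i$ every
$\sigma\in\Omega$ has an $i$-opposite $\epsilon_i\sigma\in\Omega$.
\end{lem}

{\it Proof}. Start with any sections $\sigma_a$, and treat the hyperbolic
indices one at a time. Over $c_i=0$, an $i$-opposite of $\sigma_a$ can be
written uniquely as $(\theta_a+\eta_a)\cdot\sigma_{a'}$. Here
$\theta_a\in T$ is constant, and $\eta_a(c)\in\R^n$ is continuous, has zero
$i$-th component, and has zero angular part at $c=0$. By symmetry
$\eta_{a'}=-\eta_a$. Extend $\eta_a$ to $B$ independently of $c_i$, and
replace each $\sigma_a$ by $(-\eta_a/2)\cdot\sigma_a$. Now $\sigma_a$ is
$i$-opposite to $\theta_a\cdot\sigma_{a'}$.

Suppose that $j$ was treated earlier, and let $a''$ be the orbit
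$j$-opposite to $a$. The commutation noted above gives
$\eta_{a''}\equiv\eta_a$ modulo $K_j$ over $c_j=0$. So the property for $j$
survives. At the end put $\Omega=\bigcup_a T\cdot\sigma_a$. $\blacksquare$

\smallskip
Elements of $\Omega$ are called {\sc marked sections}. Each $\epsilon_i$ is
an involution of $\Omega$ which has no fixed point and commutes with $T$.
For each $\sigma\in\Omega$ choose a box with base corner $\sigma$, and do so
$T$-equivariantly. Up to $T$ there are finitely many of these boxes.

\begin{prop}\label{prop:pass}
There are permutations $\alpha_i$ of $\Omega$, $i\in I$, which commute with
$T$ and have the following properties.\\
a) Among the $\alpha_i$ and $\epsilon_i$, any two with different indices
commute, and together they generate a finite group.\\
b) Let $\psi$ be the box of $\sigma\in\Omega$ and let $v$ be a corner. Let
$\sigma_v$ be obtained from $\sigma$ by applying, for each $i\in I$, the
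permutation $1$, $\epsilon_i$, $\alpha_i$ or $\alpha_i\epsilon_i$, according
to the position of the $i$-th entry of $v$ in the list \eqref{eq:corners}.
Then $\sigma_v=b_v\cdot\psi_v$ for continuous functions $b_v:B\to\R^n$. If
$v,v'$ are $i$-opposite, then $b_v\equiv b_{v'}$ modulo $K_i$ over
$c_i=0$.\\
c) If $v\to v'$ in direction $i$ over $c$, then the {\sc passage time}
\[
\tau_i(\sigma_v,c)=\ell_i\,\xi_i(v(c))+b_{v'}(c)-b_v(c)
\]
depends only on $i$, $c$ and the $T$-orbit of $\sigma_v$, and not on the
box.
\end{prop}

{\it Proof}. We begin with an observation. Let a section $\sigma$ pass
through the open orbit of a corner which is incoming in direction $i$. For
$c_i\ne0$ the box leads from $\sigma(c)$ to any section $\sigma'$ through
the orbit of the next corner. That orbit, and the time taken, viewed in
$\R^m\times T$, do not depend on the box when $c$ is small. Indeed,
translate two boxes so that both have $\sigma$ as this corner. Both then
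give coordinates near the forward limit $p\in C_i$ of $\sigma(0)$ under
$e_i$. The passage can be made along a plaque of a small common neighborhood
of $p$, and the time between two points of a plaque is well defined in
$\R^m\times T$. What comes before and after takes bounded continuous times,
which are unique by \eqref{eq:sec}. Reversing the flow, we see also that the
outgoing orbit and the sign of $c_i$ determine the incoming orbit. Shrink
$B$ so that all this holds for our boxes.

Fix $c^*\in B$ whose focus-focus coordinates are positive and whose other
coordinates are zero. For a corner $v$ of the box of $\sigma$, write a
marked section through the orbit of $\psi_v$ as $\sigma_v=b_v\cdot\psi_v$,
using \eqref{eq:sec}. We are free to add any constant in $\mathfrak t$ to
$b_v$. Fix it, and with it $\sigma_v$, by requiring that
\begin{equation}\label{eq:norm}
b_v+\sum_{i\text{ outgoing for }v}\ell_i\xi_i
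\quad\text{has zero angular part at } c^* .
\end{equation}
For hyperbolic $i$ the angular part of $\ell_i\xi_i$ is $O(\ell_i|c_i|)$,
and is taken to be zero at $c_i=0$. The value of $\xi_i$ over $c^*$ is the
same for all corners, by continuity and invariance.

If $v\to v'$, the time in c) takes $\sigma_v(c)$ to $\sigma_{v'}(c)$,
rotated by $\arg c_i$ in the focus-focus case. It is continuous on a
connected domain, namely $\{c_i\ne0\}$ or one half of this set, and its
angular part tends to zero at $c^*$. By the observation, these facts
determine both this time and $\sigma_{v'}$ in terms of $\sigma_v$. This
proves c). It also shows that the rule $\alpha_i\sigma_v=\sigma_{v'}$, for
$v\to v'$ over $c_i>0$, defines a permutation of $\Omega$ commuting
with $T$.

If $v,v'$ are $i$-opposite, then by Lemma \ref{lem:mark} the difference
$b_{v'}-b_v$ is, over $c_i=0$ and modulo $K_i$, a constant in $\mathfrak t$.
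By \eqref{eq:norm} this constant is zero, so
$\sigma_{v'}=\epsilon_i\sigma_v$. Thus changing one entry of a corner acts
on $\sigma_v$ by the corresponding permutation, whatever the other entries
are. This proves b) and the commutation in a).

It remains to make the group finite. Write $T=\R^d/\Z^d$. Choose
$\sigma_a\in\Omega$ through each open orbit $a$, using a single orbit of the
finite group $\langle\epsilon_j\rangle$ for all the $a$ that this group
permutes transitively. Then $\epsilon_j\sigma_a$ differs from
$\sigma_{\epsilon_ja}$ by an element of order at most 2. Write
$\alpha_i\sigma_a=\theta_i(a)\cdot\sigma_{\alpha_ia}$ with
$\theta_i(a)\in\R^d$. The commutation relations say that, for $i\ne j$, the
linear forms
\[
\theta_i(a)+\theta_j(\alpha_ia)-\theta_j(a)-\theta_i(\alpha_ja),
\qquad \theta_i(\epsilon_ja)-\theta_i(a)
\]
have values in $\frac12\Z^d$. A rational linear system with a real solution
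has a rational one. So there is a rational $\theta'$ on which these forms
take the same values. They vanish on $\beta=\theta'-\theta$.

Redefine $\alpha_i$ by means of $\theta'$. The commutation relations are
kept. Add to $b_v$ the sum of the $\beta$'s met on the way from $\sigma$ to
$\sigma_v$. Since the forms vanish on $\beta$, this sum does not depend on
the order of the indices, and it is the same for opposite corners. The time
$\tau_i$ starting from the orbit $a$ increases by $\beta_i(a)$, or by
$\beta_i(\epsilon_ia)$ if $i$ is hyperbolic and $c_i<0$. So b) and c) are
kept too. For a common denominator $r$, all the permutations now preserve
the finite set $\{\theta\cdot\sigma_a: 2r\theta=0\}$, and they are
determined by their action on it. $\blacksquare$

\section{Topological decomposition}\label{s:dec}

A {\sc direct product} of codimension $k$ and type $(k_e,k_h,k_f)$ is a
product of $n-k$ regularly foliated annuli, $k_e$ elliptic disks, $k_h$
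hyperbolic singularities with one degree of freedom, and $k_f$ focus-focus
singularities with two degrees of freedom. It carries the product foliation.
For elliptic $j$, let $\nu_j$ be the restriction to $N$ of the normal bundle
of $Z_j$. It is a complex line bundle.

\begin{thm}\label{thm:main}
Let $N$ be a topologically stable nondegenerate singular leaf of codimension
$k$ and type $(k_e,k_h,k_f)$.\\
a) A saturated neighborhood of $N$ is homeomorphic, together with its
Lagrangian foliation, to $X/\Gamma$. Here $X$ is a direct product of the
same codimension and type, and $\Gamma$ is a finite group which acts on $X$
freely and component-wise, by symplectomorphisms preserving the moment map.
On the elliptic disks it acts by rotations.\\
b) The action on the elliptic disks can be taken to be trivial if and only
if all the bundles $\nu_j$ are trivial. This is so whenever $H_1(N,\Z)$ has
no torsion.
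\end{thm}

{\it Proof of} a). {\it Step 1: the model.} For $i\in I$ let $G_i$ be the
finite group generated by $\alpha_i$ and, in the hyperbolic case,
$\epsilon_i$. Let $P_i$ be $G_i\times Q_i$ with the identifications
\[
(g;x,y)\sim(\epsilon_ig;-x,-y),\qquad
(g;x,y)\sim(\alpha_ig;\,x^2y,\,1/x).
\]
The first is made only for hyperbolic $i$. The second is made along the face
$x=1$ in the hyperbolic case, and along $|x|=1$ in the focus-focus case.
Both formulas preserve $xy$, $dx\wedge dy$ and the linear flows, and
$\epsilon_i\ne1$. So $P_i$ is a connected hyperbolic or focus-focus
singularity with moment map $q_i$.

Let $\hX=\prod_{i\in I}P_i\times\prod_{i\notin I}Q_i$. It is the blow-up of
a direct product $X$, and we denote its saddle critical sets by $C_i$ as
well. It is made of copies of $Q$ labelled by $G=\prod G_i$. The group $G$
acts on $\Omega$. Fix $\sigma_0\in\Omega$ and put
\[
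\Gamma=\{(\gamma,\theta)\in G\times T:\ \theta\cdot\gamma\sigma_0=\sigma_0\}.
\]
This group is finite, since $T$ acts freely on $\Omega$. It acts on $\hX$
and on $X$ by $(g;z)\mapsto(g\gamma;\theta\cdot z)$. The action is
component-wise and symplectic, preserves $q$, and rotates the elliptic
disks.

{\it Step 2: the map.} Let $z\in\hX$ lie over a point $c$ with $c_i\ne0$ for
all $i\in I$. Then $z$ is obtained from the base corner of some copy $g$ by
a time $\theta+\sum t_ie_i$, with $\theta\in\mathfrak t$ and
$0\le t_i\le\ell_i$. Put $\sigma=g\sigma_0$. For $J\subset I$ let $\tau_J$
be the sum of the times of successive passages from $\sigma(c)$ in the
directions $i\in J$. By Proposition \ref{prop:pass} it does not depend on
their order.

Take a large constant $L$, and $B$ so small that $\ell_i>L$. Let $D_i$ be
the operator on $\R^n$ which multiplies $K_i$ by $s_i$ and all other
components by $\rho_i$, where
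\[
s_i=\frac{t_i}{\ell_i}=\frac{\log|y_i|}{\log|c_i|},\qquad
\rho_i=\max\Big(0,\,1-\frac{\ell_i-t_i}{L}\Big)
      =\max\Big(0,\,1+\frac{\log|x_i|}{L}\Big).
\]
Thus the long component of a passage time is spread over the whole passage,
while the others are applied only in its last stretch, away from $C_i$.
Define
\begin{equation}\label{eq:Psi}
\Psi(z)=\Big(\theta+\sum_{J\subset I}D_J\tau_J\Big)\cdot\sigma(c),
\qquad D_J=\prod_{i\in J}D_i\prod_{i\in I\setminus J}(1-D_i).
\end{equation}
We have $\sum D_J=1$, with $D_i=0$ at $t_i=0$ and $D_i=1$ at $t_i=\ell_i$.
So on the face $t_i=\ell_i$ the formula becomes the one for the face $t_i=0$
of the next cell, which starts at the end of the passage $\tau_i$. Hence
$\Psi$ is well defined. It is $T$-equivariant and $\Gamma$-invariant, and
$F\circ\Psi=q$.

{\it Step 3: continuity.} Consider the whole copy $g$ of $Q$, and let $\psi$
be the box of $g\sigma_0$. Let $v(J)$ be the corner of the plaque of $z$
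which is outgoing exactly in the directions $J$. Substituting Proposition
\ref{prop:pass} c) into \eqref{eq:Psi} gives
\begin{equation}\label{eq:u}
\Psi(z)=u(z)\cdot\psi(z),\qquad
u=\sum_{J}D_J\,b_{v(J)}+\sum_{i\in I}(\ell_iD_i-t_i)\,\xi_i .
\end{equation}
The operator $\ell_iD_i-t_i$ kills $K_i$. So the $i$-th term of the second
sum is $O(\ell_i|c_i|)$, and extends continuously by zero to $c_i=0$.

The first sum is bounded. Its $j$-th component involves the weights
$\rho_i$, $i\ne j$, which are continuous on $Q$. If $j\in I$ it also
involves $s_j$, which is continuous off $C_j$, with $s_j=0$ where $x_j=0$
and $s_j=1$ where $y_j=0$. The corners $v(J)$ jump only across the axes of a
hyperbolic plane $i$. Across $x_i=0$ the outgoing entry jumps, but its
weight is zero. Across $y_i=0$ the incoming entry jumps. Its weight is then
zero in the $i$-th component, and the other components of $b_{v(J)}$ do not
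change, by Proposition \ref{prop:pass} b).

So $u$ is bounded, and its $j$-th component extends continuously to $Q$,
except possibly along $C_j$ when $j\in I$. Since $K_j$ fixes $C_j$, the map
$u\cdot\psi$ extends continuously to all of $Q$. The extensions agree on
common faces by density. We obtain a continuous map $\Psi:\hX\to\hU$.

{\it Step 4: local injectivity.} Let $\kappa>0$ be a lower bound for the
functions $\re\xi_i^i$. The derivative of $u$ along $e_i$ is
$O(1/L)+O(1/\ell_i)+O(\ell_i|c_i|)$. Choose $L$, and then $B$, so that this
derivative and the components $\xi_i^j$, $j\ne i$, are smaller than
$\kappa/4m$. If $z$ moves along a segment by a time $t\in\R^m$, then by
\eqref{eq:u} the point $\Psi(z)$ moves by a time whose open part $t'$
satisfies
\begin{equation}\label{eq:est}
|t_j'|\ \ge\ \kappa|t_j|-\frac\kappa2\max_i|t_i| .
\end{equation}
By continuity this holds on singular orbits too, for the indices $j$ with
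$z\notin C_j$.

Let $q(z_0)=0$ and $J=\{i:z_0\in C_i\}$. Near $z_0$ use the coordinates
$(x_i,y_i)$ for $i\in J$, and values and times for $i\notin J$. Choose a
copy of $Q$ containing $z_0$. The corresponding box, translated by $u(z_0)$,
carries these coordinates to a neighborhood of $\Psi(z_0)$. (The components
of $u(z_0)$ in $J$ are taken to be zero.) In either neighborhood a plaque is
labelled by $c$ and by the signs, or the vanishing, of $x_i,y_i$ for
$i\in J$.

Near $z_0$ the time $u-u(z_0)$ is bounded, and small modulo
$\sum_{i\in J}K_i$. So $\Psi$ preserves the labels on the chosen copy of
$Q$. It therefore preserves them everywhere near $z_0$, because each plaque
is connected and meets that copy.

Suppose now that $z,z'$ are close to $z_0$ and have the same image. They lie
in one plaque, so $z'=(t+\theta)\cdot z$ along a path in this plaque, with
$t\in\R^m$, $\theta\in\mathfrak t$, and $t_j=0$ whenever $z\in C_j$. The
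image of the path is a loop in a plaque. The time along such a loop is a sum
of full turns and of times in those $K_j$ for which $z\in C_j$. Now
\eqref{eq:est}, applied to the largest $|t_j|$, gives $t=0$. Then $\theta$
is itself the time along the loop, so it fixes $z$. Thus $z'=z$. Since
$q^{-1}(0)$ is compact, after shrinking $B$ the map $\Psi$ is locally
injective everywhere.

{\it Step 5: the covering.} The map $\Psi$ is proper, and it takes boundary
to boundary and interior to interior. By invariance of domain it is a finite
covering of the connected manifold $\hU$ by the connected manifold $\hX$.

The open orbits of $q^{-1}(0)$ are labelled by $g\in G$. Those mapped to the
orbit of $\sigma_0(0)$ are the ones with $g\sigma_0\in T\cdot\sigma_0$, and
$\Gamma$ permutes them simply transitively. Each of them covers that orbit
exactly once, because a $T$-equivariant self-covering of $\R^m\times T$ is
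bijective. So $\Gamma$ acts by deck transformations, simply transitively on
a fiber. Hence it acts freely on $\hX$, and $\hX/\Gamma\cong\hU$.

Collapsing the elliptic circles over the elliptic walls gives a
homeomorphism $X/\Gamma\cong U$. It carries $q$ to $F$, and therefore leaves
to leaves. If $\gamma\in\Gamma$ fixes a point of $X$, then
$\gamma z=\theta\cdot z$ for some $z\in\hX$ and some product $\theta$ of
elliptic rotations. This $\theta$ fixes $\Psi(z)$. The elliptic rotations
act freely on $\hU$, so $\theta$, and then $\gamma$, is trivial.
$\blacksquare$

\smallskip
{\it Proof of} b). Write $X=Y\times({\bf D}^2)^{k_e}$. The group $\Gamma$
acts freely on $Y$, and $U$ is the product of the disk bundles of $k_e$
Hermitian line bundles over $Y/\Gamma$, given by characters of $\Gamma$.
Since $\Psi$ commutes with the elliptic rotations, these bundles restrict on
$N$ to the $\nu_j$. Their Chern classes are torsion. They vanish if
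$H_1(N,\Z)$, and hence $H^2(N,\Z)$, has no torsion.

If the $\nu_j$ are trivial, unit sections extend to a neighborhood of $N$.
They identify $U$, with its foliation, with
$(Y/\Gamma)\times({\bf D}^2)^{k_e}$.

Conversely, suppose that a neighborhood of $N$ has a model
$(Y'/\Gamma')\times({\bf D}^2)^{k_e}$. Moving off the centers of the disks
deforms the inclusion of $N$ into the union of the $n$-dimensional leaves.
In $U$ this union is the complement of the $Z_j$. The deformed map gives
nowhere vanishing sections of the pull-backs of our line bundles, and by
homotopy invariance these pull-backs are the $\nu_j$. $\blacksquare$

\section{Two examples}\label{s:ex}

\begin{ex}[The elliptic rotations cannot always be removed]\label{ex:klein}
Let $M^6$ be the quotient of $T^*\R^2\times\C$ by the group generated by
\[
(s,t,z)\mapsto(s+2\pi,\,t,\,-z),\qquad (s,t,z)\mapsto(-s,\,t+1,\,z),
\]
lifted to the momenta $p_s,p_t$. It is a flat line bundle over the cotangent
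bundle of a Klein bottle. Take
\[
F=(p_s^2-\sin^2s,\ p_t,\ |z|^2),\qquad N=F^{-1}(0).
\]
This is an analytic system. The leaf $N$ is nondegenerate and topologically
stable, of rank 1 and type $(1,1,0)$. It contains the Klein bottle
$\{p_s=\sin s,\ p_t=0,\ z=0\}$.

A nowhere vanishing section of the elliptic normal bundle over this bottle
would be a continuous function $f:\R^2\to\C\setminus\{0\}$ with
\[
f(s+2\pi,t)=-f(s,t),\qquad f(-s,t+1)=f(s,t).
\]
By the first equation, the increase of $\arg f$ from $s$ to $s+2\pi$ is a
constant odd multiple of $\pi$. By the second, this constant equals its own
negative, which is impossible. By Theorem \ref{thm:main} b), this
singularity has no model in which the group acts trivially on the elliptic
component.
\end{ex}

For analytic systems, the singular value set near a point is automatically
that of the linear system \cite{V}. In the smooth case flat terms can split
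it; see \cite{KO} and the references there. The next example, of the same
kind, shows that it is then not enough for $U$ and a neighborhood of a point
to have the same singular values.

\begin{ex}[The singular values must lie on walls]\label{ex:flat}
On $T^*\R\times T^*S^1$, divided by the involution
$(x,s)\mapsto(-x,s+\pi)$, put
\[
F_1=p_x^2+x^4-x^2,\qquad F_2=p_s^2-\sin^2s+h\cos s .
\]
Here $h={\rm sign}(x)\,e^{1/F_1}$ where $F_1<0$, and $h=0$ elsewhere. The
function $h$ is smooth and commutes with $F_1$, so the system is integrable.
The leaf $N=F^{-1}(0)$ is nondegenerate and has one fixed point $p$, of type
$(0,2,0)$. Near $N$ the critical set consists of the surfaces
$\{x=p_x=0\}$ and $\{p_s=\sin s=0\}$. They meet at $p$ and remain connected
when $p$ is removed. Every small singular value is attained near $p$.

In a quotient of a product of two hyperbolic singularities, the critical set
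minus the fixed points splits into two disjoint closed parts, one for each
factor. Every family of regular tori is bordered by both parts at points off
the central leaf and arbitrarily close to it. In our system, the family over
the horn $\{F_1<0,\ |F_2|<e^{1/F_1}\}$ is bordered off $N$ by the second
surface only. A foliated homeomorphism preserves the critical set, since
here it consists of the points where a leaf is not a manifold. So this
singularity is not such a quotient.
\end{ex}

\begin{thebibliography}{99}

\bibitem{BF} A. V. Bolsinov and A. T. Fomenko, {\it Integrable Hamiltonian
systems: geometry, topology, classification}, Chapman \& Hall/CRC, 2004.

\bibitem{BI} A. Bolsinov and A. Izosimov, {\it Smooth invariants of
focus-focus singularities and obstructions to product decomposition},
arXiv:1706.07456.

\bibitem{DMT} J.-P. Dufour, P. Molino and A. Toulet, {\it Classification des
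syst\`emes int\'egrables en dimension 2 et invariants des mod\`eles de
Fomenko}, C. R. Acad. Sci. Paris 318 (1994), 949--952.

\bibitem{E} L. H. Eliasson, {\it Hamiltonian systems with Poisson commuting
integrals}, thesis, Stockholm, 1984; {\it Normal forms for Hamiltonian
systems with Poisson commuting integrals: elliptic case}, Comment. Math.
Helv. 65 (1990), 4--35.

\bibitem{I} A. M. Izosimov, {\it Classification of almost toric
singularities of Lagrangian foliations}, Sb. Math. 202 (2011), 1021--1042.

\bibitem{KzO} I. K. Kozlov and A. A. Oshemkov, {\it Classification of
saddle-focus singularities}, Chebyshevskii Sb. 21:2 (2020), 228--243;
arXiv:2301.10298.

\bibitem{KO} E. A. Kudryavtseva and A. A. Oshemkov, {\it Structurally stable
non-degenerate singularities of integrable systems}, arXiv:2112.00130.

\bibitem{MZ} E. Miranda and Nguyen Tien Zung, {\it Equivariant normal form
for nondegenerate singular orbits of integrable Hamiltonian systems}, Ann.
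Sci. \'Ecole Norm. Sup. 37 (2004), 819--839.

\bibitem{O} A. A. Oshemkov, {\it Classification of hyperbolic singularities
of rank zero of integrable Hamiltonian systems}, Mat. Sb. 201:8 (2010),
63--102.

\bibitem{RWZ} T. Ratiu, C. Wacheux and Nguyen Tien Zung, {\it Convexity of
singular affine structures and toric-focus integrable Hamiltonian systems},
arXiv:1706.01093.

\bibitem{T} D. Tischler, {\it On fibering certain foliated manifolds over
$S^1$}, Topology 9 (1970), 153--154.

\bibitem{V} J. Vey, {\it Sur certains syst\`emes dynamiques s\'eparables},
Amer. J. Math. 100 (1978), 591--614.

\bibitem{VN} S. V\~u Ng\d{o}c, {\it On semi-global invariants for
focus-focus singularities}, Topology 42 (2003), 365--380.

\bibitem{Z} Nguyen Tien Zung, {\it Symplectic topology of integrable
Hamiltonian systems, I: Arnold--Liouville with singularities}, Compositio
Math. 101 (1996), 179--215; version with errata, arXiv:math/0106013.

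\bibitem{ZM} Nguyen Tien Zung and Nguyen Van Minh, {\it Geometry of
nondegenerate $\R^n$-actions on $n$-manifolds}, arXiv:1203.2765.

\end{thebibliography}

\end{document}
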